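\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{{\cal A}}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\Rep{\mathop{\rm Rep}\nolimits}
\def\Mat{\mathop{\rm Mat}\nolimits}
\def\qed{~~\rule{2.5mm}{2.5mm}\par\medskip}

\begin{document}
\title{Closed Even Symmetries and Zero Divisors\\
in Quantum Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the quantum matrix algebras of a closed even symmetry need not
be domains. In every rank $p\geq 4$ we construct a closed involutive symmetry
whose symmetric algebra, RTT algebra and, for $p\geq 5$, Reflection Equation
(RE) algebra contain non-zero nilpotent elements. For the whole family
constructed we give an exact criterion for each algebra to be a domain.
It follows that every simply connected simple group other than $SL_2$ and
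$SL_3$ has a Hopf--Galois object with zero divisors.
\end{abstract}

\section{Introduction}

A Hecke symmetry $R$ on a space $V$ gives rise to three quadratic algebras:
the symmetric algebra of $V$, the RTT algebra \cite{FRT} and the RE algebra.
When $R$ is the flip, all three are polynomial rings.

If $R$ is closed and even of rank $p$, these algebras imitate the functions on
$\C^p$ and on $p\times p$ matrices very closely, although $\dim V$ may be much
larger than $p$ \cite{Gur}. Gurevich, Pyatov and Saponov \cite{GPS} proved
Newton relations and a Cayley--Hamilton identity of degree $p$ in the RE
algebra. Phung Ho Hai \cite{Hai} showed that the comodule category of the
associated quantum group is determined by $p$ and the Hecke parameter $q$.
This raises the question whether the most basic property of polynomial rings,
the absence of zero divisors, is inherited too. It holds for the standard
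quantum groups. For the symmetric algebra it is also known in rank two
\cite{Zh}, and for non-degenerate involutive set-theoretic solutions
\cite{GV}.

We show that the answer is negative. There is a closed involutive symmetry of
rank $4$ in dimension $8$ whose symmetric algebra contains linearly independent
generators with
\begin{equation}
\label{ex}
(e_0-e_1-e_2-e_3)(e_0+e_1+e_2+e_3)=0 .
\end{equation}
Its matrix differs only by signs from that of a symmetry for which all three
algebras are domains. In higher rank the failure becomes universal: every
finitely generated connected graded algebra of matrices over a field embeds
in all three algebras of a suitable closed even symmetry. We also obtain Hopf
algebras with zero divisors whose comodule category is that of $SL_p$,
$p\geq4$, or of any simply connected simple group not of type $A$.
All our examples have $q=1$; the case $q^2\neq1$ is not settled here.

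It is known that a twist by the Klein four-group can create zero divisors.
This happens for the function algebra of the non-simply connected group $SO_3$
\cite{BB}, and for the elliptic quotients of Sklyanin algebras \cite{Dav,CS},
although the twisted Sklyanin algebras themselves remain domains. Zero divisors
are also implicit in the Temperley--Lieb matrices of \cite{Avan}, which are
even but not closed. The new point is that a closed rank two symmetry of
dimension greater than two can contain a free algebra in its symmetric algebra.
This free algebra allows us to place a ring of highest weight vectors inside
the quantum polynomial ring, and the twist turns that ring into a ring of
matrices.

In Section 2 we express the three algebras through fibre functors and construct
the two functors to be used. In Section 3 we prove the criterion and derive its
consequences.

\section{Preliminaries}

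\noindent
{\bf Symmetries and their algebras.}

The ground field is $\C$, and $P$ denotes the flip. For an operator $R$ on
$V\otimes V$ we write
$R(x_i\otimes x_j)=\sum R_{ij}^{\,kl}\,x_k\otimes x_l$.
An {\em involutive symmetry}, that is, a Hecke symmetry with $q=1$, is a
solution of
$$
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad R^2=1 .
$$
It is {\em closed} if $(PR)^{t_1}$ is invertible. Equivalently, the map
\begin{equation}
\label{flat}
({\rm ev}\otimes1\otimes1)(1\otimes R\otimes1)(1\otimes1\otimes{\rm coev}):
\ V^*\otimes V\to V\otimes V^*
\end{equation}
is invertible. It is {\em even of rank $p$} if its antisymmetrizer is non-zero
on $V^{\otimes p}$ and zero on $V^{\otimes(p+1)}$. We consider the following
algebras.

\smallskip\noindent
{\bf A)} The symmetric algebra ${\cal S}(R)=T(V)/({\rm Im}(1-R))$.

\noindent
{\bf B)} The algebra ${\cal T}(R)$ with generators $T_i^{\,j}$ and relations
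$RT_1T_2=T_1T_2R$.

\noindent
{\bf C)} The RE algebra ${\cal L}(R)$ with generators $L_i^{\,j}$ and relations
$RL_1RL_1=L_1RL_1R$.
\bigskip

\noindent
{\bf Fibre functors.}

Let $G$ be a reductive group, not necessarily connected. A {\em fibre functor}
$F$ is a faithful linear strong monoidal functor from $\Rep G$ to
finite-dimensional vector spaces. It is not required to preserve flips or
dimensions. We extend it to infinite direct sums. It then takes rational
$G$-algebras to algebras, and it commutes with the formation of tensor
algebras, images and quotients.

The formula $F^*(M)=F(M^*)^*$ defines another fibre functor; here
$(M\otimes N)^*$ is identified with $M^*\otimes N^*$. Two fibre functors give a
fibre functor $F\boxtimes F'$ for $G\times G$, which sends the outer tensor
product $M\boxtimes N$ to $F(M)\otimes F'(N)$.
\medskip

{\bf Lemma 1.}\quad
{\em Let $M$ be a $G$-module and $V=F(M)$. Then $R=F(P)$ is a closed involutive
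symmetry on $V$, even of rank $\dim M$, and}
\begin{equation}
\label{three}
\begin{gathered}
{\cal S}(R)=F(\Sym M),\qquad {\cal L}(R)=F(\Sym(M\otimes M^*)),\\
{\cal T}(R)=(F\boxtimes F^*)(\Sym(M\boxtimes M^*)).
\end{gathered}
\end{equation}

{\bf Proof:}
The braid relation and $R^2=1$ are inherited from $P$. A monoidal functor
preserves duality. Hence (\ref{flat}) is the image under $F$ of the same
composite for $P$, which is a flip, and so $R$ is closed. The image of the
$k$-th antisymmetrizer is $F(\Lambda^kM)$, which gives the rank. The formula
for ${\cal S}(R)$ is immediate.

The generators of ${\cal T}(R)$ span $V\otimes V^*$. Its relations span the
image of $R\otimes1-1\otimes R^t$ in
$V^{\otimes2}\otimes(V^*)^{\otimes2}$. This operator is obtained by applying
$F\boxtimes F^*$ to $P\otimes1-1\otimes P$, whose image is
$\Lambda^2(M\boxtimes M^*)$.

Finally, put $N=M\otimes M^*$, and let $\ell:M\to N\otimes M$ be $1_M$ tensored
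with the canonical map $\C\to M^*\otimes M$. Then
$F(\ell)x_i=\sum L_i^{\,j}\otimes x_j$, where the $L_i^{\,j}$ form a basis of
$F(N)$. The difference of the two sides of the reflection equation is thus the
image under $F$ of a morphism
$M^{\otimes2}\to N^{\otimes2}\otimes M^{\otimes2}$ composed of $\ell$ and $P$.
Its coefficient space in $N^{\otimes2}$ is the image of the adjoint morphism,
so it is preserved by $F$. For the flip the coefficients are the commutators of
the entries of $\ell$, and they span $\Lambda^2N$.
\qed

We shall also use the standard Tannakian construction (see \cite{Bi2}). Let $G$
be a subgroup of a reductive group $K$, acting on $\C[K]$ by translations. Then
$(F\boxtimes F^*)(\C[K])$ is the Hopf algebra of matrix coefficients of $F$ on
$\Rep K$, and its comodule category is monoidally equivalent to $\Rep K$. The
algebra $F(\C[K])$ is a Hopf--Galois object of $\C[K]$.
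\bigskip

\noindent
{\bf Extraspecial groups and sign twists.}

Fix $n=2^k\geq2$ and an extraspecial group $E$ of order $2n^2$. Its centre is
$\{1,z\}$, and $\Gamma=E/\{1,z\}\cong(\Z/2)^{2k}$. There is a unique irreducible
$E$-module $X$ on which $z=-1$. It is faithful, self-dual and of dimension $n$;
we regard $E$ as a group of matrices acting on $X$. For $n=2$ the group $E$ is
the dihedral or the quaternion group of order $8$.

Take ordered products of lifts of a basis of $\Gamma$. This gives lifts
$\gamma_g\in E$ of all $g\in\Gamma$. They form a basis of $\Mat(n,\C)$ and
satisfy
$$
\gamma_g\gamma_h=\sigma(g,h)\gamma_{g+h},\qquad
\gamma_h^{-1}\gamma_g\gamma_h=\beta(g,h)\gamma_g ,
$$
where $\sigma$ and $\beta$ are bicharacters with values $\pm1$ and $\beta$ is
non-degenerate. We grade any $\Gamma$-module by declaring $y$ to have degree
$g$ if $h\cdot y=\beta(g,h)y$ for all $h$.

For a $\Gamma$-algebra $B$, let $B^\sigma$ be the same space with the product
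$a*b=\sigma(g,h)ab$, where $a$ and $b$ have degrees $g$ and $h$. Let $E$ act
entrywise on $\Mat(n,B)$. A matrix $C=\sum C_g\gamma_g$ satisfies
$\gamma\cdot C=\gamma^{-1}C\gamma$ for all $\gamma\in E$ exactly when each $C_g$
has degree $g$. Hence $C\mapsto\sum C_g$ is an algebra isomorphism
(cf.\ \cite{Dav,CS})
\begin{equation}
\label{twist}
\{\,C\in\Mat(n,B):\ \gamma\cdot C=\gamma^{-1}C\gamma
\ \mbox{ for all }\gamma\in E\,\}\ \cong\ B^\sigma .
\end{equation}
\medskip

\noindent
{\bf A symmetry of rank two.}

Let $W$ be a copy of $X$ and $W'$ its dual, with dual bases $w_i$ and $w_i'$.
Put $Y=W\oplus W'$ and choose $\kappa$ with $n(\kappa+\kappa^{-1})=-2$. Define
$u\in Y\otimes Y$ and a bilinear form $v$ on $Y$, vanishing on $W\otimes W$ and
on $W'\otimes W'$, by
\begin{equation}
\label{u}
u=\sum_i(w_i\otimes w_i'+\kappa\,w_i'\otimes w_i),\qquad
v(w_i'\otimes w_j)=\delta_{ij},\quad
v(w_i\otimes w_j')=\kappa^{-1}\delta_{ij}.
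\end{equation}
Then
\begin{equation}
\label{TL}
(v\otimes1)(1\otimes u)=1=(1\otimes v)(u\otimes1),\qquad v(u)=-2 .
\end{equation}
The category $\Rep SL_2$ is the additive and idempotent completion of the
Temperley--Lieb category, whose defining relations are (\ref{TL}). Therefore
$(Y,u,v)$ defines a fibre functor $F_0$ on $\Rep SL_2$ with $F_0(\C^2)=Y$ and
$F_0(P)=1+uv$. Moreover, every element of $GL(Y)$ fixing $u$ extends uniquely
to a monoidal automorphism of $F_0$ (see \cite{Bi1,EO}). The operator $1+uv$ is
one of the rank two symmetries of \cite{Gur}.

Its symmetric algebra is $S=T(Y)/(u)$, with components
$S_j=F_0(\Sym^j\C^2)$. Give $W$ weight $1$ and $W'$ weight $-1$, and let
$S_j[a]$ be the part of $S_j$ of weight $a$. The corresponding torus fixes $u$,
so all maps of the form $F_0(f)$ preserve weights.
\medskip

{\bf Lemma 2.}\quad
{\em The subspace $W$ generates a free subalgebra of $S$, and every
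multiplication map $S_i[a]\otimes S_j[b]\to S_{i+j}$ is injective.}

{\bf Proof:}
Each of the words $w_1w_1'$ and $w_1'w_1$ is the leading word of $u$ for a
suitable order, and neither overlaps itself. By the diamond lemma, the words
avoiding $w_1w_1'$ form a basis of $S$, and so do the words avoiding $w_1'w_1$.
This proves the first claim.

For $i,j\geq1$ the kernel of $S_i\otimes S_j\to S_{i+j}$ is the image of
$\mu_++\kappa\mu_-$, where the maps $\mu_\pm$ on $S_{i-1}\otimes S_{j-1}$ are
$$
\mu_+(s\otimes s')=\sum_l sw_l\otimes w_l's',\qquad
\mu_-(s\otimes s')=\sum_l sw_l'\otimes w_ls' .
$$
In the first basis, $\mu_+$ sends distinct basis tensors to sums of basis
tensors with disjoint supports, so it is injective. The second basis shows the
same for $\mu_-$.

Let $y\neq0$ in $S_{i-1}\otimes S_{j-1}$, and let $a_-\leq a_+$ be the least and
the greatest weight of the first tensor factor occurring in $y$. Then
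$(\mu_++\kappa\mu_-)y$ has non-zero components in which this weight is $a_++1$
and $a_--1$. Hence it does not lie in $S_i[a]\otimes S_j[b]$.
\qed

For an $SL_2$-module $M$ let $M^{(j)}$ be the space of its highest weight
vectors of weight $j$. It is identified with
${\rm Hom}_{SL_2}(\Sym^j\C^2,M)$ by evaluation at the $j$-th power of the first
basis vector. Then
\begin{equation}
\label{dec}
F_0(M)=\bigoplus_j M^{(j)}\otimes S_j .
\end{equation}
Let $\A$ be an $SL_2$-algebra. Its highest weight vectors form a subalgebra
$\A^U=\bigoplus\A^{(j)}$. For $f\in\A^{(i)}$, $f'\in\A^{(j)}$, $s\in S_i$ and
$s'\in S_j$, the Clebsch--Gordan rule gives
\begin{equation}
\label{prod}
(f\otimes s)(f'\otimes s')\ \in\ ff'\otimes ss'
+\bigoplus_{l<i+j}\A^{(l)}\otimes S_l .
\end{equation}
This is the filtration familiar from Popov's contraction \cite{Pop}. If $s$ and
$s'$ are polynomials in $W$, the lower terms vanish, because the weight $i+j$
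does not occur in $S_l$ for $l<i+j$.
\bigskip

\noindent
{\bf The twisted fibre functor.}

From now on
$$
G=(E\times SL_2)/\langle(z,-1)\rangle .
$$
We write $F_0$ also for the fibre functor on $\Rep G$ obtained by restriction to
$SL_2$. The group $E$ acts on $Y$ and fixes $u$. Its diagonal action on the
summands of (\ref{dec}) is therefore natural in the $G$-module $M$ and
compatible with tensor products. The element $z$ acts by $(-1)^j$ on both
$M^{(j)}$ and $S_j$, so this is an action of $\Gamma$. Thus $F_0$ takes values
in $\Gamma$-graded spaces.

Define $F$ to be the functor $F_0$ with its tensor structure multiplied by
$\sigma(g,h)$ on the product of the components of degrees $g$ and $h$. Since
$\sigma$ is a bicharacter, $F$ is a fibre functor, and
\begin{equation}
\label{FA}
F(\A)=F_0(\A)^\sigma
\end{equation}
for every $G$-algebra $\A$. In a homogeneous basis the matrix entries of $F(P)$
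and $F_0(P)$ differ only by signs.

The functor $F_0^*$ is defined by the tensor $v\in Y^*\otimes Y^*$. In the dual
basis $\kappa v$ is given by the same formula as $u$ in (\ref{u}), with $X$
replaced by $X^*\cong X$. Hence $F_0^*\cong F_0$, compatibly with the
$\Gamma$-gradings. As $\sigma^{-1}=\sigma$, we also get $F^*\cong F$.

By (\ref{three}) we therefore need the $r$-th outer powers of $F_0$ and $F$ for
$r=1,2$. We denote them by the same letters. All the statements above hold for
$G^r$, with $E^r$, $\Gamma^r$, $X^{\otimes r}$, $S^{\otimes r}$ and $n^r$ in
place of $E$, $\Gamma$, $X$, $S$ and $n$. Degrees and weights then lie in
$\Z^r$, and the inequality in (\ref{prod}) refers to the componentwise order.

A vector of a $G^r$-module will be called {\em integral} if each of the $r$
copies of $z$ fixes it, and {\em spinorial} if each of them multiplies it by
$-1$.

\section{Zero divisors and matrix subalgebras}

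We first describe the cases in which no zero divisors appear.
\medskip

{\bf Proposition 1.}\quad
{\em Let $\A$ be a commutative $G^r$-algebra which is a domain. Then $F_0(\A)$
is a domain. If $\A=\Sym M$ and all vectors of $M$ are integral, then $F(\A)$ is
a domain as well.}

{\bf Proof:}
Order the summands $\A^{(j)}\otimes S_j[a]$ of $F_0(\A)$ lexicographically by
$(j,a)\in\Z^{2r}$. Write the leading components of two non-zero elements as
$\sum f_\mu\otimes s_\mu$ and $\sum f'_\nu\otimes s'_\nu$. Here the $f_\mu$ and
$f'_\nu$ are non-zero, and each of the families $s_\mu$, $s'_\nu$ is linearly
independent. By (\ref{prod}), the component of the product indexed by the sum of
the two leading indices is
$$
\sum_{\mu,\nu}f_\mu f'_\nu\otimes s_\mu s'_\nu .
$$
The elements $s_\mu s'_\nu$ are linearly independent by Lemma 2, and
$f_\mu f'_\nu\neq0$. This proves the first claim.

In the second case only even $j$ occur, so $\Gamma^r$ acts on $\A$ and on $S_j$
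separately. Choose homogeneous variables in $\A$. The product of two monomials
in $\A^\sigma$ is their usual product up to a sign, so $\A^\sigma$ is a domain.
Now take $s_\mu$ and $s'_\nu$ homogeneous, of degrees $g_\mu$ and $h_\nu$. In
the twisted product the coefficient of $s_\mu s'_\nu$ is
$$
\sigma(g_\mu,h_\nu)\
\Bigl(\sum_g\sigma(g,h_\nu)(f_\mu)_g\Bigr)*
\Bigl(\sum_h\sigma(g_\mu,h)(f'_\nu)_h\Bigr),
$$
where the subscripts $g$ and $h$ denote homogeneous components. Up to a sign
this is a product of two non-zero elements of $\A^\sigma$, so it is non-zero.
\qed

A single spinorial vector is enough to produce a ring of matrices.
\medskip

{\bf Proposition 2.}\quad
{\em Let $\A$ be a commutative $G^r$-algebra which is a domain and contains a
non-zero spinorial vector. Let $D$ be the algebra of $E^r$-invariants in $\A^U$.
Then there is a non-constant $\delta\in D$ such that $F(\A)$ contains a
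non-unital subalgebra isomorphic to $\Mat(n^r,\delta D)$.}

{\bf Proof:}
Since $W$ is self-dual, there is a non-zero $E$-invariant $c\in W\otimes W$. For
a multi-index $d=(d_1,\dots,d_r)$ put
$c^d=c^{d_1}\otimes\dots\otimes c^{d_r}\in S_{2d}$. These elements are non-zero
by Lemma 2. Let $B=\bigoplus_d\A^{(2d)}$ be the integral part of $\A^U$, and
consider the injective map
\begin{equation}
\label{iota}
B\to F_0(\A),\qquad f\mapsto f\otimes c^d\quad(f\in\A^{(2d)}).
\end{equation}
It is an algebra homomorphism, because the lower terms in (\ref{prod}) vanish
for polynomials in $W$. It commutes with $\Gamma^r$, because $c$ is invariant.
By (\ref{FA}) it embeds $B^\sigma$ in $F(\A)$. It remains to find the matrix
ring in $B^\sigma$.

The spinorial vectors form a $G^r$-submodule of $\A$, so $\A^U$ contains a
non-zero one. Hence $\A^U$ contains the $E^r$-module $X^{\otimes r}$. It follows
that $E^r$ acts on $X^{\otimes r}$ through its image in the automorphism group
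of the fraction field $Q$ of $\A^U$. By Galois descent, the $Q$-space
$X^{\otimes r}\otimes Q$ has a basis of $E^r$-invariant vectors. After
multiplying them by the norm of a common denominator, we may assume that their
coordinates lie in $\A^U$. Take these vectors as the columns of a matrix
$\Xi\in\Mat(n^r,\A^U)$. Then
$$
\det\Xi\neq0,\qquad \gamma\cdot\Xi=\gamma^{-1}\Xi\quad(\gamma\in E^r).
$$

All one-dimensional characters of $E^r$ take the values $\pm1$. Therefore
$\delta=(\det\Xi)^2$ lies in $D$. The entries of $\Xi$ are spinorial, so they
have no component in $\A^{(0)}$. The same is then true of $\delta$, and so
$\delta$ is not a constant.

For $Z\in\Mat(n^r,\delta D)$ put $C=\Xi Z\Xi^{-1}$. The entries of $C$ lie in
$\A^U$, since $\det\Xi$ divides $\delta$, and we have
$\gamma\cdot C=\gamma^{-1}C\gamma$. Taking $\gamma$ central, we see that these
entries lie in $B$. Thus $Z\mapsto C$ is an injective homomorphism into the left
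side of (\ref{twist}), that is, into $B^\sigma$.
\qed

For symmetric algebras the two propositions complement each other, and we
arrive at the main result.
\medskip

{\bf Theorem.}\quad
{\em Let $M$ be a finite-dimensional $G$-module, and let $M_\pm$ be the
eigenspaces of $z$ with eigenvalues $\pm1$. Then $R^0=F_0(P)$ and $R=F(P)$ are
closed even involutive symmetries of rank $\dim M$, whose matrices differ only
by signs. Moreover:

{\rm (i)} ${\cal S}(R^0)$, ${\cal T}(R^0)$ and ${\cal L}(R^0)$ are domains;

{\rm (ii)} each of ${\cal S}(R)$ and ${\cal T}(R)$ is a domain if and only if
$M_-=0$;

{\rm (iii)} ${\cal L}(R)$ is a domain if and only if $M_-=0$ or $M_+=0$;

{\rm (iv)} whenever one of these algebras is not a domain, it contains a copy of
$\Mat(n,\,t_n\C[t_1,\dots,t_n])$.}

{\bf Proof:}
The first sentence was established in Section 2. By Lemma 1 the three algebras
are the images of the symmetric algebras of $M$, $M\boxtimes M^*$ and
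$M\otimes M^*$. Hence (i) follows from Proposition 1.

The first two modules consist of integral vectors if $M_-=0$, and they contain
non-zero spinorial vectors otherwise. The third consists of integral vectors if
$M_-=0$ or $M_+=0$. Otherwise it contains the non-zero spinorial subspace
$M_+\otimes M_-^*$. In the integral cases Proposition 1 gives a domain.

In the remaining cases Proposition 2 applies. Here $\A^U$ contains $n^r$
linearly independent elements of degree one. So $\A^U$, and with it the algebra
$D$ of invariants of a finite group, has transcendence degree at least $n$. Put
$t_n=\delta$ and choose $t_1,\dots,t_{n-1}\in D$ such that $t_1,\dots,t_n$ are
algebraically independent. The upper left corner of $\Mat(n^r,\delta D)$ then
contains the ring in (iv). As $n\geq2$, that ring has non-zero elements of
square zero.
\qed

Take $n=2$ and $M=(X\otimes\C^2)\oplus\C^{p-4}$, where $G$ acts trivially on the
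second summand. Then $V=(X\otimes Y)\oplus\C^{p-4}$, and we obtain the following.
\medskip

{\bf Corollary 1.}\quad
{\em For every $p\geq4$ there is a closed even involutive symmetry of rank $p$
in dimension $p+4$ such that ${\cal S}(R)$ and ${\cal T}(R)$ contain non-zero
nilpotent elements. For $p\geq5$ so does ${\cal L}(R)$, while for $p=4$ the
algebra ${\cal L}(R)$ is a domain.}
\medskip

In particular, one of the two matrix algebras of a symmetry can be a domain
while the other is not.

The case $p=4$ can be checked by hand. Let $E$ be dihedral, with
$$
\gamma_0=1,\qquad
\gamma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_3=\gamma_1\gamma_2 .
$$
On $V=X\otimes Y$ the symmetry $R^0$ is the tensor product of the flip of $X$
with $1+uv$. Let $x_1,x_2$ be the standard basis of $X$, and form the matrix
$N$ with entries $N_{ij}=x_i\otimes w_j$. Write $N=\sum e_g\gamma_g$. Then the
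$e_g$ form a basis of $X\otimes W$, and $e_g$ has degree $g$.

Since $v$ vanishes on $W\otimes W$, we have $N_{ij}N_{kl}=N_{kj}N_{il}$ in
${\cal S}(R^0)$. These relations say that
$$
\begin{pmatrix}N_{22}&-N_{12}\\-N_{21}&N_{11}\end{pmatrix}
\begin{pmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{pmatrix}=0 .
$$
The first factor equals $e_0\gamma_0-e_1\gamma_1-e_2\gamma_2-e_3\gamma_3$. By
(\ref{twist}), this matrix identity is the relation (\ref{ex}) in
${\cal S}(R)$.

Letting $n$ grow, we get the universality mentioned in the Introduction.
\medskip

{\bf Corollary 2.}\quad
{\em Let $B=\C\oplus B_1\oplus B_2\oplus\cdots$ be a finitely generated graded
algebra which embeds in a matrix algebra over a field extension of $\C$, for
instance a finite-dimensional one. Then there is a closed even involutive
symmetry $R$ such that $B$ embeds in each of ${\cal S}(R)$, ${\cal T}(R)$ and
${\cal L}(R)$.}

{\bf Proof:}
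The field may be taken finitely generated, hence finite over a field of rational
functions. So for a large power $n$ of two there is an embedding $\rho$ of
$B_+=\bigoplus_{i>0}B_i$ in $\Mat(n,\C(t_1,\dots,t_{n-1}))$. Let $h$ be a common
denominator of the entries of the images of a finite set of homogeneous
generators. The rule
$$
b\mapsto(ht_n)^i\rho(b),\qquad b\in B_i ,
$$
defines a homomorphism $B_+\to\Mat(n,t_n\C[t_1,\dots,t_n])$. It is injective,
because the powers of $t_n$ separate the degrees.

Now apply part (iv) of the Theorem to $M=(X\otimes\C^2)\oplus\C$. The resulting
embeddings of $B_+$ extend to embeddings of $B$, since $B_+$ has no non-zero
idempotent and so its image does not contain $1$.
\qed

The same phenomenon occurs for quantum groups of other Lie types.
\medskip

{\bf Corollary 3.}\quad
{\em Let $K$ be $GL_p$ with $p\geq4$, or a simply connected simple algebraic
group other than $SL_2$ and $SL_3$. Then $\C[K]$ has a Hopf--Galois object with
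non-zero nilpotent elements. There is also a Hopf algebra with non-zero
nilpotent elements whose comodule category is monoidally equivalent to
$\Rep K$. It is a $2$-cocycle twist of a Hopf algebra without zero divisors.}

{\bf Proof:}
Let $n=2$. The group $G$ acts faithfully on $X\otimes\C^2$. If $E$ is dihedral,
$X$ is orthogonal and $G\subset Sp_4\subset SL_4$. If $E$ is the quaternion
group, $X$ is symplectic and $G\subset SO_4\subset G_2$.

Every connected Dynkin diagram other than $A_1$, $A_2$ and $G_2$ contains $A_3$
or $C_2$. The derived group of a Levi subgroup of a simply connected group is
simply connected. Hence in every case $K$ contains one of the two groups $G$.

Since $z\neq1$ in $K$, some $K$-module has a vector $m$ and a covector $\phi$,
both multiplied by $-1$ under $z$, with $\phi(m)\neq0$. The function
$k\mapsto\phi(km)$ is then a non-zero spinorial vector of the domain $\C[K]$,
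both for $G$ and for $G\times G$. By Proposition 2 the algebras $F(\C[K])$ and
$(F\boxtimes F^*)(\C[K])$ contain non-zero nilpotent elements.

By Proposition 1 the Hopf algebra $(F_0\boxtimes F_0^*)(\C[K])$ is a domain. The
two Hopf algebras are $2$-cocycle twists of each other, because $F$ and $F_0$
differ only in their tensor structures.
\qed

We end with the limits of the method. It depends on restriction from $GL_p$ to
the subgroup $G$, in which the centre of $SL_2$ is generated by a commutator of
two elements commuting with $SL_2$. We have no substitute for this restriction
when $q^2\neq1$. The question therefore remains open for closed even Hecke
symmetries with $q^2\neq1$. It also remains open in rank three, and for the RE
algebra in rank four.

\end{document}
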